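# Inference from Bunching at Kinks and Notches without Shape Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunching measures a behavioral response only after the counterfactual distribution of choices has been extrapolated across the threshold. Existing methods do this by assuming that the distribution has a certain shape where it cannot be seen. This paper replaces that assumption with one about the threshold: shifting it by one bunching window changes its probability distribution by little. From a single cross section I construct confidence intervals whose coverage, taken over the location of the threshold, holds for every population. They require no smoothness, shape or rank invariance condition, and allow for notches, income effects and bounded frictions. The intervals are also no wider than the bounds from any given one of countably many extrapolation methods, outside an event whose probability is governed by how often that method is wrong. I prove that this guarantee has the optimal order, and find the exact asymptotic constant. The intervals adapt to unknown smoothness at the optimal rate. At small kinks their length is a vanishing fraction of the window for every counterfactual distribution.

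## 1 Introduction

Since Saez (2010), Chetty et al. (2011) and Kleven and Waseem (2013), economists have used the excess mass at a kink or notch to measure how strongly choices respond to incentives. The mass reveals how many people moved. To learn how far they moved, one needs their counterfactual distribution, and the policy hides exactly that part of it. Blomquist et al. (2021) show that if this distribution is unrestricted, bunching at a kink is compatible with any positive elasticity.

Later work restores information by restricting the hidden part. Bertanha et al. (2023) assume a known Lipschitz constant, and Song (2025) assumes analyticity or known envelopes. Huang (2026) derives optimal intervals for a known Hölder class. Goff (2026) assumes a concavity property such as bi-log-concavity, in a general choice model with heterogeneous responses. He recommends checking the property where it can be observed, and weakening it if the check fails. The intuition is that the counterfactual distribution has no reason to misbehave exactly at the threshold.

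In this paper I show that this intuition, stated as an assumption about the threshold, suffices for inference on its own. The negative result of Blomquist et al. fixes the threshold and then finds a distribution that defeats the researcher. I fix the distribution and ask at how many thresholds it can do so. A distribution that misbehaves often does so in the observed data too, and the researcher can learn from that.

Section 2 sets out the model. The parameter of interest is a quantile treatment effect, which at a kink measures an average elasticity under general heterogeneity. The identifying assumption, SHIFT, says that the percentile of the threshold is within $1/T$ in total variation of the same percentile moved by one window. Roughly, the threshold could have fallen in any of $T$ windows.

Section 3 recasts extrapolation as sequential prediction along the income distribution. It shows that at level $\alpha$ a researcher may try $\lfloor\alpha T\rfloor$ assumptions and keep those the data have not refuted. Section 4 contains the main result. Give countably many extrapolation methods prior weights $p_j$. Theorem 1 combines them into one band that has coverage $1-\alpha$ in every population, even if all the methods are wrong. For every population and every $j$, it also satisfies

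$$P(\text{band is wider than that of method } j)\le\frac{21}{\alpha}\left\{P(\text{method } j\text{ is wrong})+\frac{2+\ln(1/p_j)}{T}\right\}.$$

Section 5 shows that no procedure can improve the order of either term. It also shows that the best asymptotic multiplier on the first term is exactly $1/(2\alpha)$. Section 6 discusses practice and the limits of the approach.

Two papers are closest in spirit. Ganong and Jäger (2018) treat the location of a kink as random to test the sharp null of no effect in regression kink designs. A sharp null reveals the counterfactual on both sides of the threshold. With heterogeneous responses only one side is revealed, and their permutation argument does not apply. Chen (2023) combines random treatment timing with online learning to bound the risk of synthetic control. I borrow that pairing, with rank in the distribution playing the role of time. His guarantees for arbitrary outcomes concern point prediction and sharp nulls, whereas mine concern the coverage and length of intervals.

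I also draw on online learning itself. Gibbs and Candès (2021) obtain long-run coverage for arbitrary sequences. Srinivas (2025) shows that a guarantee on average or maximum width must then be paid for in coverage. I keep coverage exact and allow an exceptional set for width. The trade-off between mistakes and abstentions is studied by Sayedi et al. (2010) and Zhang and Chaudhuri (2016). My procedure uses weighted voting (Littlestone and Warmuth 1994; Gasparin and Ramdas 2024), the refreshing of weights in Herbster and Warmuth (1998), and wealth accounting of the kind in Foster and Stine (2008) and Oesterheld et al. (2023). That average coverage permits adaptation, which pointwise coverage forbids (Low 1997), is known in regression (Cai et al. 2014). To my knowledge, no earlier procedure gives informative two-sided inference from one cross section of bunching data while leaving the counterfactual distribution unrestricted.

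## 2 Policy environment and choice model

### 2.1 Potential outcomes and observables

Each unit $i$ chooses a scalar $Y_i$, in the leading case log income. One schedule applies below a threshold $k$ and another above it, and they meet in a kink, a notch or both. Let $Y_{0i}$ and $Y_{1i}$ be the choices that $i$ would make if the lower or the upper schedule applied everywhere. Write $F,F_0,F_1$ for the distribution functions of $Y,Y_0,Y_1$, and $Q,Q_0,Q_1$ for their left-continuous quantile functions.

The researcher observes $F$. The population may be finite, as with tax records, so none of these distributions need be continuous. I require only that the distortion from the threshold be confined to a known window.

**Assumption LOCAL (bunching window).** *$F_0$ does not depend on $k$. For each $k$ the researcher knows values $y_L\le y_U$ such that $F(y)=F_0(y)$ for $y<y_L$ and $F(y)=F_1(y)$ for $y\ge y_U$.*

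Goff (2026, Lemmas 1–2 and Appendix A) derives these equalities from convex preferences over any number of margins of choice. At a kink without frictions, $y_L=y_U=k$. At a notch, $y_U$ is an upper bound on the bunchers' $Y_1$. Optimization errors bounded by $E$ widen the window by $E$ on each side. LOCAL lets $F_1$ depend on $k$, as it does under income effects, and says nothing about behavior inside the window. It implies

$$Q(u)=Q_0(u)\ \text{ for } u\le F(y_L^-),\qquad Q(u)=Q_1(u)\ \text{ for } u>F(y_U).\tag{1}$$

### 2.2 Parameter of interest

Let $R>F(y_L^-)$ be a rank at which $Q_1$ is known, chosen in any way from the data. By (1), any $R>F(y_U)$ qualifies. So does $R=F(y_U)$ when $F_1$ is strictly increasing. The parameter of interest is

$$\theta=Q_0(R)-Q_1(R).$$

At a frictionless kink with $R=F(k)$, this is the response of the "marginal buncher" in the traditional analysis.

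Interpreting $\theta$ does not require rank invariance. At a tax kink, let $Y_i(r)$ be log income under the linear schedule through the kink point with log net-of-tax rate $r\in[r_1,r_0]$. Let $e_i(r)=Y_i'(r)$ be the individual elasticity, and let $Q(\cdot\mid r)$ be the quantile function of $Y_i(r)$. The following identity is due to Hoderlein and Mammen (2007).

**Lemma 1 (θ measures an average elasticity).** *Suppose that $e_i(r)$ is continuous in $r$ and uniformly bounded. Suppose that $Y_i(r)$ has a positive density $f(y\mid r)$, and that both $f(y\mid r)$ and $\bar e(y,r)=\mathbb E[e_i(r)\mid Y_i(r)=y]$ are jointly continuous. Then*

$$\theta=\int_{r_1}^{r_0}\bar e\big(Q(R\mid r),r\big)\,dr .$$

Thus $\theta/(r_0-r_1)$ averages the elasticities of the people at rank $R$. In the isoelastic model it is the usual elasticity. The conditions of Lemma 1 serve only for interpretation, and no result below uses them.

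### 2.3 Identifying assumption: the threshold could have been elsewhere

Let $U=F(y_L^-)$ be the rank at which the window begins. Fix a horizon $b\in(0,1)$, meant to exceed the share of the population in the window. From here on the population is held fixed, and probabilities refer to the draw of the threshold. I call the distribution of $U$ the *design*.

**Assumption SHIFT (diffuse threshold).** *$U\in(0,1-b)$ with probability one, and for every Borel set $A$,*

$$|P(U\in A)-P(U+b\in A)|\le 1/T .$$

SHIFT holds if $U$ is uniform on an interval of length $Tb$, or on $T$ points spaced $b$ apart. It holds for any unimodal density bounded by $1/(Tb)$. More generally, it holds with $T=2/(bV)$ for any density of total variation $V$.

The design need not be known, and it may depend on the population. A legislature may aim at a particular percentile, provided that its aim is imprecise relative to $b$. What it may not do is place the threshold in response to features of the distribution as fine as a single window.

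I use SHIFT only through one implication. If a function $g$ takes values in an interval of length $\rho$, then

$$|\mathbb E\,g(U+b)-\mathbb E\,g(U)|\le\rho/T.\tag{2}$$

*Remark 1 (round numbers).* All results hold if $U$ is replaced by a smaller rank. When thresholds are round numbers or incomes are heaped, one can round $U$ down to a grid whose mesh divides $b$. SHIFT is then needed only for the rounded rank.

## 3 Extrapolation as a sequential prediction problem

### 3.1 Methods and placebo thresholds

A *method* $j$ assigns to each rank $u\in(0,1-b)$ a band of intervals

$$C_j(u,v)=[\ell_j(u,v),\,h_j(u,v)],\qquad 0<v\le b,$$

meant to contain $Q_0(u+v)$. The band may use $Q_0$ on $(0,u]$ and any outside information that does not depend on the threshold, such as a reference distribution.

The method *fails* at $u$ if $Q_0(u+v)\notin C_j(u,v)$ for some $v$. Let $\chi_j(u)$ be the indicator of failure, and define the *failure rate* and the *width*

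$$\varepsilon_j=P(\chi_j(U)=1),\qquad d_j(u)=\sup_v\,\{h_j(u,v)-\ell_j(u,v)\}\in[0,\infty].$$

I take these functions to be measurable. Nothing is assumed about the quality of any method.

**Example (concavity bounds).** Goff (2026) assumes that $F_0$ and $1-F_0$ are locally $s$-concave. With $q$ the left derivative of $Q_0$ at $u$, the proof of his Theorem 1 gives the band

$$q\,u\,\frac{(1+v/u)^s-1}{s}\ \le\ Q_0(u+v)-Q_0(u)\ \le\ q\,(1-u)\,\frac{1-\{1-v/(1-u)\}^s}{s}.$$

The limit $s=0$ is bi-log-concavity, and the band widens as $s$ falls. Lipschitz bounds and one-sided polynomial fits with a margin of error are also methods.

Any band $C$ yields an interval for $\theta$. Set $I=C(U,R-U)-Q_1(R)$ if $R\le U+b$, and $I=\mathbb R$ otherwise. If the band does not fail at $U$, then $\theta\in I$. When $R\le U+b$, the length $|I|$ is at most the width of the band.

Call $U-b,U-2b,\dots$ the *placebo thresholds*, stopping at the last positive one. By (1), the researcher can tell whether each method failed at each of them. Consider any rule that starts at the lowest placebo threshold and moves up in steps of $b$. Its state on reaching $u$ depends only on $Q_0$ on $(0,u]$. That state is therefore one fixed function of $u$, wherever the real threshold lies, and (2) can be applied to it.

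### 3.2 Trying a few assumptions

**Proposition 1 (keeping the unrefuted methods).** *Assume LOCAL and SHIFT, and fix $J$ methods. Report the intersection of the bands of those that failed at no placebo threshold, or $\mathbb R$ if none remain. In every population, this band fails with probability at most $J/T$.*

The reason is that each assumption can be refuted for the first time only once.

Suppose the methods are nested, say bi-log-concavity followed by $J-1$ smaller values of $s$. The reported band always contains the bi-log-concave one, and equals it unless that band has failed at a placebo threshold. It therefore covers if bi-log-concavity holds at the actual threshold, whether or not SHIFT does. It also has coverage $1-J/T$ if SHIFT holds, whether or not bi-log-concavity does. This gives a formal guarantee for a version of the check-and-weaken strategy in Goff (2026).

*Remark 2 (the obvious calibration fails).* One might instead set the margin of error equal to the largest placebo error, or to a quantile of the placebo errors. If errors increase from each window to the next, such a band fails at every threshold. Section 5 constructs populations with any sufficiently small sequence of nonnegative errors.

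## 4 Confidence bands for every population

Proposition 1 allows only $\alpha T$ methods, and it discards a method after one failure. A single heap in the data can thus eliminate a method that is right everywhere else. This section removes both limitations.

### 4.1 Combining countably many methods

Take countably many methods with weights $p_j>0$ and $\sum_jp_j\le1$. Each method holds wealth $w_j(u)$. At every placebo threshold the narrowest methods stake their wealth, and they lose part of the stake if they fail. Methods that are too poor to be followed earn a premium, so a method that keeps being right is soon followed.

Set

$$a=\alpha/20,\qquad c=1/2,\qquad \gamma=1/T,\qquad \lambda=1.$$

Start from $w_j(u)=a\lambda p_j/\gamma$ for $u\le b$. At each $u$ take three steps, in which I suppress the argument $u$.

1. **Stake.** Let $G(d)=\sum_{j:\,d_j\le d}w_j$. If $G(\infty)<1$, set $s_j=w_j$ for all $j$. Otherwise let $d^*=\min\{d\in[0,\infty]:G(d)\ge1\}$. Methods with $d_j<d^*$ stake $s_j=w_j$, and those with $d_j>d^*$ stake nothing. Those with $d_j=d^*$ stake the common fraction of their wealth that makes $\sum_js_j=1$.

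2. **Report.** If $G(\infty)<1$, the band is $\mathbb R$. Otherwise, for each $v$, it runs from the median of the $\ell_j(u,v)$ to the median of the $h_j(u,v)$. Both are lower medians under the weights $s_j$.

3. **Update.** With $z_j=\mathbb 1\{G(d_j)<1\}$, set

$$w_j(u+b)=(1-\gamma)\{w_j(1+az_j)-c\,s_j\chi_j\}+a\lambda p_j.\tag{3}$$

The researcher runs these steps through the placebo thresholds and reports the band from step 2 at $u=U$. Call this the *combined band*, and let $D$ be its width.

**Theorem 1 (coverage and width of the combined band).** *Assume LOCAL and SHIFT with $T\ge5$, and let $\alpha\in(0,1)$. Then in every population:*

1. *The combined band fails with probability at most $\alpha$. In particular, $P(\theta\in I)\ge1-\alpha$.*
2. *For every method $j$,*

$$P\big(D>d_j(U)\big)\le\frac{21}{\alpha}\left\{\varepsilon_j+\frac{2+\ln(1/p_j)}{T}\right\}.$$

Item 1 holds even if every method fails at every threshold. Item 2 compares widths with no inflation factor, and the number of methods enters only through a logarithm. The researcher does not need to know which method suits the population, or how often it fails.

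*Remark 3 (other parameters).* The band covers $Q_0$ across the whole window. It therefore also yields intervals for excess mass, for the location of the marginal buncher at a notch, and for the earnings loss $\int_U^R(Q_0-Q)\,du$. If $F_1$ does not depend on $k$ and $1-F(y_U)$ satisfies SHIFT, the mirror image of the procedure gives a band for $Q_1$. The two bands jointly cover the "buncher QTE" of Goff (2026) with probability at least $1-2\alpha$.

### 4.2 Adapting to unknown smoothness

For $m\ge2$ define the $m$-th difference and its local maximum,

$$\Delta^m_vQ_0(u)=\sum_{l=0}^m(-1)^l\binom ml Q_0(u+v-lv),\qquad \omega_m(u)=\sup_{0<v\le b}|\Delta_v^mQ_0(u)|.$$

Set $\omega_m(u)=\infty$ for $u\le(m-1)b$. The difference $\Delta_v^mQ_0(u)$ is the error from predicting $Q_0(u+v)$ by the polynomial through the ranks $u,u-v,\dots,u-(m-1)v$. The case $m=2$ is the familiar approximation of a locally uniform density.

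For $m\ge2$ and $i\in\mathbb Z$, let method $(m,i)$ report this prediction plus or minus $2^i$. It reports $\mathbb R$ if $u\le(m-1)b$. Give it the weight $p_{m,i}=2^{1-m}/\{3(1+|i|)^2\}$. These weights sum to less than one.

**Corollary 1 (width follows the actual extrapolation error).** *Under the assumptions of Theorem 1, with these methods, for every population, every $m\ge2$ and every $x>0$,*

$$P(D>4x)\le\frac{21}{\alpha}\left\{P(\omega_m(U)>x)+\frac{m+3+2\ln(2+|\log_2x|)}{T}\right\}.$$

The band is thus about as narrow as the errors of the best polynomial order permit, though neither that order nor the size of its errors is known. Jumps, heaps and other irregularities matter only through the probability that the threshold falls near them.

Say that a function is *$(\beta,M)$-smooth*, for $\beta\ge1$, if its differences of order $m=\lfloor\beta\rfloor+1$ with step $v$ are bounded by $Mv^\beta$.

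**Corollary 2 (small windows).** *Let $b\to0$, hold $\alpha$ fixed, and use the methods of Corollary 1.*

1. *Suppose $U$ has a fixed density of total variation $V<\infty$ with compact support in $(0,1)$, and take $T=2/(bV)$. Then $D/b\to0$ in probability for every distribution $F_0$.*
2. *If $Q_0$ is $(\beta,M)$-smooth, then $P(D>4Mb^\beta)=O\big(T^{-1}\ln\ln(1/b)\big)$.*
3. *Suppose the values $Y_{0i}$ are $n\ge1/b$ independent draws, independent of $U$. Suppose the quantile function from which they are drawn extends to a Lipschitz, $(\beta,M)$-smooth function on $\mathbb R$. If $T/\ln\ln n\to\infty$, then $D=O_P\big(b^\beta+\sqrt{b/n}\big)$.*

*Comparison to existing results:* Suppose that $R\le U+b$ and that $b$ is of the same order as the kink size $r_0-r_1$. By item 1, the interval for the average elasticity then has vanishing length, whatever the counterfactual distribution. For a fixed threshold, by contrast, the identified set of Blomquist et al. (2021) is unbounded however small the kink.

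The concavity band in the Example has width of order $b^2$ when $s<1$. Item 2 attains that order for $\beta=2$ and improves on it for $\beta>2$. In elasticity units, item 3 gives the rate $b^{\beta-1}+(nb)^{-1/2}$. Huang (2026) shows that this rate is minimax with homogeneous elasticities, exact bunching, no background atom and known $\beta\le2$ and $M$. His coverage is over samples for a fixed threshold. Mine is over thresholds for the realized population, and needs no knowledge of $\beta$ or $M$.

## 5 Sharpness

A *procedure* is any rule, possibly randomized, that maps the threshold and the whole observed distribution to an interval $I$. It is *valid* if it covers $\theta$ with probability at least $1-\alpha$ for every population and design satisfying LOCAL and SHIFT. The lower bounds already arise at a frictionless kink with isoelastic preferences.

Let $T$ be an integer with $(2T+1)b<1$, and put $u_t=tb$ for $t=1,\dots,2T$. A design that is uniform on $T$ consecutive points $u_t$ satisfies SHIFT. Fix a smooth $\phi:\mathbb R\to[0,1]$ with support in $(0,1)$ and $\phi(1/2)=1$, and let $\bar x=b/(2\sup|\phi'|)$. For $\xi\in[0,\bar x]^{2T}$ define

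$$Q_0(u)=u+\sum_t\xi_t\,\phi\!\left(\frac{u-u_t}{b}\right),\qquad Q_1(u)=u-\frac b2.\tag{4}$$

Both functions are strictly increasing, and $Q_0>Q_1$. Give the unit of rank $u$ isoelastic preferences with elasticity $\{Q_0(u)-Q_1(u)\}/(r_0-r_1)$, and the ability at which its log income under the lower schedule is $Q_0(u)$. Call this *population $\xi$*.

A kink at $k=u_t$ gives $U=u_t$, and I take $R=F(k)=u_t+b/2$. Then

$$\theta=b/2+\xi_t,\quad\text{while the data depend only on } t\text{ and }\xi_1,\dots,\xi_{t-1}.\tag{5}$$

As benchmarks, fix radii $0<x_0<\dots<x_N\le\bar x$. For $j<N$, let method $j$ report $Q_0(u)+v\pm x_j$. Its width is $2x_j$, and it fails at $u_t$ exactly when $\xi_t>x_j$.

**Theorem 2 (limits on any valid procedure).** *Every valid procedure has the following properties.*

1. *In the population $\xi=0$, at each threshold $u_t$ with $t\ge T$, the interval is bounded above with probability at most $\alpha T$.*
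2. *If $\alpha T<J\le\min\{T,N\}$, the interval cannot always lie inside the interval of each of the methods $0,\dots,J-1$ that failed at no placebo threshold.*
3. *Let $\alpha\le1/8$, $\alpha T\ge1$ and $N=2^H$ with $H\ge1$. There are a population, a design and a method $j$ such that $\varepsilon_j=0$ and*

$$P(|I|\ge x_{j+1})\ge\frac1{256}\min\left\{1,\frac{H}{\alpha T}\right\}.$$

4. *For each $\beta\ge1$ there is a constant $c_\beta>0$ with the following property. For every $M>0$, some design and some population with $(\beta,M)$-smooth $Q_0$ give*

$$P\big(|I|\ge c_\beta\min\{Mb^\beta,b\}\big)\ge1-2\alpha.$$

*This holds even if validity is required only for $(\beta,M)$-smooth populations.*

By item 1, a non-randomized procedure cannot bound the response from above at these thresholds unless $T\ge1/\alpha$. The case $T=1$ is a fixed threshold, and recovers the absence of an upper bound in Blomquist et al. (2021). By item 2, the limit of $\alpha T$ methods in Proposition 1 is exact.

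Item 3 matches the second term of Theorem 1 for $p_j=1/N$. The ratios $x_{j+1}/x_j$ are arbitrary, so allowing a constant factor of extra width does not help. With geometrically spaced radii, $H$ is of order $\ln\ln(\bar x/x_0)$, so the iterated logarithm in Corollary 1 cannot be removed. By item 4, knowing $\beta$ and $M$ would not improve the rate in item 2 of Corollary 2.

It remains to consider the multiplier on $\varepsilon_j$. It can be determined exactly as $T\to\infty$.

**Theorem 3 (the exact price of validity).**

1. *Assume LOCAL and SHIFT with $T\ge8$. For any countable collection of methods, there is a randomized band that fails with probability at most $\alpha$ in every population. Its width satisfies*

$$P\big(D>d_j(U)\big)\le\frac{\varepsilon_j}{2\alpha}+O(T^{-1/3})$$

*for each $j$, where the implied constant depends only on $\alpha$ and $p_j$.*

2. *Let $x_{j+1}>2x_j$ for all $j<N$, and let the design be uniform on $u_1,\dots,u_T$. Suppose that, for some $\kappa\ge2$ and $\eta\ge0$, a valid procedure satisfies $P(|I|>2x_j)\le\kappa\varepsilon_j+\eta$ for every $j<N$ and every population $\xi$. Then*

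$$\kappa\ge\frac{1-1/N-2\eta}{2\alpha}.$$

For $\alpha<1/4$, it follows that $1/(2\alpha)$ is the smallest multiplier attainable with a vanishing remainder for all finite collections of methods.

## 6 Implications for empirical practice

The results suggest the following workflow.

1. Before examining the distribution, choose $b$, $\alpha$ and a list of methods. Choose $T$ from what is known about how the threshold was set.
2. If $\alpha T$ is small, apply Proposition 1 with $\lfloor\alpha T\rfloor$ nested methods, beginning with the assumption one would otherwise have maintained.
3. If $\alpha T$ is large, apply Theorem 1.
4. Report how the interval changes with $T$.

To choose $b$ after seeing the mass in the window, fix a menu of horizons in advance and divide $\alpha$ among them.

The approach has three limits. First, it does not point identify $\theta$, and its coverage is not conditional on the realized threshold. Item 1 of Theorem 2 shows that conditional coverage is unattainable with a bounded interval.

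Second, SHIFT cannot be tested from one threshold, and the window in LOCAL must be known.

Third, the window must be small. SHIFT implies that no interval of ranks $(x,x+b]$ has probability above $1/T$. In the Earned Income Tax Credit application of Goff (2026), the window holds 3.7% of filers. Hence $T\le27$, and Proposition 1 allows at most two methods at the 90% level. The width guarantee of Theorem 1 is informative only when $\alpha T$ is much larger, as it can be with sharp bunching at a small kink.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

Let $F(y\mid r)$ be the distribution function of $Y_i(r)$. For smooth $g$ with compact support,

$$\mathbb E\,g(Y(r'))-\mathbb E\,g(Y(r))=\int_r^{r'}\!\!\int g'(y)\,\bar e(y,s)f(y\mid s)\,dy\,ds.$$

The left side equals $-\int g'(y)\{F(y\mid r')-F(y\mid r)\}\,dy$. Hence the continuous function

$$F(y\mid r')-F(y\mid r)+\int_r^{r'}\bar e(y,s)f(y\mid s)\,ds$$

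is constant in $y$. It is integrable in $y$ because $e_i$ is bounded, so it is zero. Thus $\partial_rF=-\bar ef$, while $\partial_yF=f>0$. The implicit function theorem gives $\partial_rQ(R\mid r)=\bar e(Q(R\mid r),r)$. Integrating over $r$ gives the result. ∎

### A.2 Proof of Proposition 1

Let $n(u)\in[0,J]$ count the methods that fail at none of $u-b,u-2b,\dots$. Then $n(u+b)\le n(u)$. If the intersection fails at $u$, one of the surviving methods fails at $u$, so $n(u+b)\le n(u)-1$. By (2), the probability of failure is at most $\mathbb E[n(U)-n(U+b)]\le J/T$. ∎

### A.3 Proof of Theorem 1

I first prove a lemma in a form that also serves for Theorem 3.

**Lemma 2 (wealth accounting).** *Let $a,\lambda>0$ and $c,\gamma\in(0,1)$. Let $\zeta:[0,\infty)\to[0,1]$ be nonincreasing and zero on $[1,\infty)$, and put $Z=\int\zeta$. Run steps 1 and 3 with $z_j=\zeta(G(d_j))$. Under SHIFT, with all quantities evaluated at $U$,*

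$$(1-\gamma)\,c\;\mathbb E\sum_js_j\chi_j\le a(Z+\lambda)\Big(1+\frac1{\gamma T}\Big),\tag{6}$$

*and for each $j$,*

$$\ln(1+a)\,\mathbb E z_j\le\varepsilon_j\ln\frac1{1-c}+\ln\frac1{1-\gamma}+\frac1T\ln\Big\{(1+a)\Big(1+\frac1{\lambda p_j}\Big)\Big\}.\tag{7}$$

*Proof.* Since $s_j\le w_j$, wealth stays positive.

*Inequality (6).* The methods with a given width $d$ contribute to $\sum_jw_jz_j$ the amount

$$\{G(d)-G(d^-)\}\,\zeta(G(d))\le\int_{G(d^-)}^{G(d)}\zeta .$$

These ranges of integration do not overlap, so $\sum_jw_jz_j\le Z$. Let $W=\sum_jw_j$. Summing (3) over $j$ gives

$$W(u+b)\le(1-\gamma)W(u)+a(Z+\lambda)-(1-\gamma)\,c\sum_js_j\chi_j.\tag{8}$$

By induction from the starting values, $0\le W\le a(Z+\lambda)/\gamma$. Replace $(1-\gamma)W(u)$ by $W(u)$ in (8), set $u=U$ and take expectations. Applying (2) to $W$ gives (6).

*Inequality (7).* Put $\tilde w=w_j+\lambda p_j$ and $\mu=(1-\gamma)(1+az_j)(1-c\chi_j)$. Because $s_j\le w_j$,

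$$w_j(1+az_j)-cs_j\chi_j\ge w_j(1+az_j)(1-c\chi_j).$$

Also $\mu\le1+a$. Hence (3) gives

$$\tilde w(u+b)\ge\mu w_j(u)+(1+a)\lambda p_j\ge\mu\,\tilde w(u).$$

Let $\bar w=(1+a)(1+\lambda p_j)$. I claim that

$$\min\{\tilde w(u+b),\bar w\}\ge\mu\min\{\tilde w(u),\bar w\}.$$

If $z_j=0$, this holds because $\mu\le1$. If $z_j>0$, then $w_j\le G(d_j)<1$. In that case both $\tilde w(u)$ and $\mu\tilde w(u)$ are at most $\bar w$, and the claim again follows.

Let $\Psi=\ln\min\{\tilde w,\bar w\}$. Since $1+az\ge(1+a)^z$ for $z\in[0,1]$,

$$\Psi(u+b)-\Psi(u)\ge\ln(1-\gamma)+z_j\ln(1+a)+\chi_j\ln(1-c).$$

The function $\Psi$ takes values in $[\ln(\lambda p_j),\ln\bar w]$. Taking expectations at $u=U$ and applying (2) gives (7). ∎

For Theorem 1, take $\zeta(g)=\mathbb 1\{g<1\}$, so that $Z=1$. By (1), the band that the researcher computes is the one the recursion assigns to $u=U$.

*Item 1.* The band can fail only if $G(\infty)\ge1$, in which case the stakes sum to one. If $Q_0(U+v)$ lies below the median of the $\ell_j(U,v)$, methods holding at least half the stake have $\ell_j(U,v)>Q_0(U+v)$. If it lies above the median of the $h_j(U,v)$, methods holding at least half the stake have $h_j(U,v)<Q_0(U+v)$. Either way, failure implies $\sum_js_j\chi_j\ge1/2$. By Markov's inequality and (6),

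$$P(\text{failure})\le\frac{16a}{1-1/T}\le20a=\alpha .$$

*Item 2.* Suppose that $G(d_j)\ge1$ and $d_j<\infty$. Then $d^*\le d_j$, and every method $j'$ with a positive stake has $h_{j'}\le\ell_{j'}+d^*$ at every $v$. The two medians inherit this inequality, so $D\le d_j$. Hence $D>d_j$ implies $z_j=1$.

Now apply (7). For $T\ge5$ we have $-T\ln(1-1/T)<1.12$. Also $\ln(1+a)\le0.05$ and $\ln(1+1/p_j)\le0.70+\ln(1/p_j)$. The right side of (7) is therefore at most $\varepsilon_j+\{2+\ln(1/p_j)\}/T$. Finally, $\ln(1+a)\ge a/(1+a)\ge\alpha/21$. ∎

### A.4 Proof of Corollary 1

Let $i=\lceil\log_2x\rceil$. On the event $U>(m-1)b$, method $(m,i)$ has width $2^{i+1}<4x$ and fails only if $\omega_m(U)>x$. On the complement it does not fail, and $\omega_m(U)=\infty$. Add the probability of the complement to the bound in item 2 of Theorem 1. The result follows because $21/\alpha\ge1$ and

$$\ln(1/p_{m,i})\le m+1+2\ln(2+|\log_2x|).\qquad∎$$

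### A.5 Proof of Corollary 2

*Item 1.* The function $Q_0$ is monotone, so it is differentiable almost everywhere. At any point of differentiability, $\omega_2(u)=o(b)$. Hence $P(\omega_2(U)>\eta b)\to0$ for each $\eta>0$. Apply Corollary 1 with $m=2$ and $x=\eta b$. Its second term is $O(b\ln\ln(1/b))$.

*Item 2.* SHIFT with $A=(-\infty,x+b]$ gives $P(x<U\le x+b)\le1/T$. Hence $P(U\le(m-1)b)\le(m-1)/T$. Off that event, $\omega_m(U)\le Mb^\beta$. Apply Corollary 1 with $x=Mb^\beta$.

*Item 3.* Let $\bar Q$ be the extended quantile function, with Lipschitz constant $\Lambda$. Write $Q_0(w)=\bar Q(O(w))$, where $O(w)$ is the $\lceil nw\rceil$-th order statistic of $n$ uniform draws. Fix $u\in((m-1)b,1-b)$, put $u'=u-(m-1)b$, and define

$$\Omega=\sup_{u'\le w\le u+b}|O(w)-O(u')-(w-u')|.$$

On this range, $Q_0(w)$ is within $\Lambda\Omega$ of $\bar Q(w+O(u')-u')$. The latter is a translate of $\bar Q$, so

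$$\omega_m(u)\le Mb^\beta+2^m\Lambda\Omega .$$

It remains to bound $\mathbb E\,\Omega$. Let $S_l$ be partial sums of independent unit exponentials. The increments $O(w)-O(u')$ are jointly distributed as $S_l/S_{n+1}$ with $l=\lceil nw\rceil-\lceil nu'\rceil$. Here $l\le\bar l$ for an integer $\bar l\le\min\{n,2nmb\}$. The ratios are independent of $S_{n+1}$, so

$$(n+1)\,\mathbb E\max_{l\le\bar l}\Big|\frac{S_l}{S_{n+1}}-\frac l{n+1}\Big|=\mathbb E\max_{l\le\bar l}\Big|S_l-\frac{l\,S_{n+1}}{n+1}\Big|\le2\sqrt{\bar l}+\frac{\bar l}{\sqrt{n+1}}\le3\sqrt{\bar l},$$

where the first inequality uses Doob's maximal inequality. Also $|l/(n+1)-(w-u')|\le2/(n+1)$. Hence $\mathbb E\,\Omega\le5\sqrt{2mb/n}$.

For $\eta\in(0,1)$, take $x=Mb^\beta+2^m\Lambda\cdot5\sqrt{2mb/n}/\eta$. By Markov's inequality and the independence of $U$,

$$P(\omega_m(U)>x)\le\eta+(m-1)/T.$$

Apply Corollary 1 conditionally on the population and average over populations. Since $|\log_2x|=O(\ln n)$, we obtain $P(D>4x)\le21\eta/\alpha+o(1)$. ∎

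### A.6 Proof of Theorem 2

Let $I_t$ be the interval reported at threshold $u_t$. By (5), its distribution depends only on $\xi_1,\dots,\xi_{t-1}$. Validity implies that the probabilities of missing $\theta$ sum to at most $\alpha T$ over any $T$ consecutive values of $t$.

*Item 1.* Start from $\xi=0$ and raise $Q_0$ by $x>0$ on $(u_t,1)$, leaving $Q_1$ unchanged. This is again an isoelastic population. The data at threshold $u_t$ are unchanged, but now $\theta=b/2+x$ there. Validity under the uniform design on $u_{t-T+1},\dots,u_t$ gives $P(b/2+x\notin I_t)\le\alpha T$. Let $x\to\infty$.

*Item 2.* Take $\xi_t=x_t$ for $t\le J$ and $\xi_t=0$ afterwards. At $u_t$ with $t\le J$, method $t-1$ has failed at no placebo threshold. Containment would force $I_t\subseteq[b/2-x_{t-1},\,b/2+x_{t-1}]$, which misses $\theta=b/2+x_t$. The procedure would then miss with certainty at $J>\alpha T$ of the first $T$ thresholds.

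*Item 3.* Let $K=\lfloor1/(8\alpha)\rfloor$, so that $1/(16\alpha)\le K\le1/(8\alpha)$ and $K\le T$. Put

$$H'=\min\{H,\lfloor T/K\rfloor\},\qquad S=\lfloor T/(H'K)\rfloor\ge T/(2H'K).$$

I construct a deterministic sequence $\xi$, one coordinate at a time, through at most $S$ binary searches.

Each search starts with $(\mathrm{lo},\mathrm{hi})=(0,2^{H'})$ and has $H'$ steps. In each step, let $\mathrm{mid}=(\mathrm{lo}+\mathrm{hi})/2$ and examine up to $K$ successive thresholds $t$, as follows.

* If $P(|I_t|\ge x_{\mathrm{mid}})\le1/4$, then with probability at least $3/4$ the interval omits one of $b/2$ and $b/2+x_{\mathrm{mid}}$. Choose $\xi_t\in\{0,x_{\mathrm{mid}}\}$ so that $I_t$ misses $\theta$ with probability at least $3/8$. Set $\mathrm{lo}=\mathrm{mid}$ and end the step. Call this an *up step*.
* Otherwise set $\xi_t=0$. If this happens at all $K$ thresholds, set $\mathrm{hi}=\mathrm{mid}$ and end the step. Call this a *down step*.

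A search uses at most $H'K$ thresholds, so all $S$ searches fit within the first $T$. Stop after the first search that has at least $H'/4$ down steps. Set all remaining coordinates of $\xi$ to zero.

Some search must have that many down steps. If none did, each would have more than $3H'/4$ up steps. The probabilities of missing would then sum to more than

$$S\cdot\frac{3H'}4\cdot\frac38\ge\frac{9T}{64K}\ge\frac98\,\alpha T,$$

contradicting validity.

Let $j$ be the final value of $\mathrm{lo}$ in the last search, so that the final value of $\mathrm{hi}$ is $j+1$. Take the design to be uniform on the $T$ thresholds beginning with the first one in that search. All of them have $\xi_t\le x_j$, so $\varepsilon_j=0$.

Every down step in that search had $\mathrm{mid}\ge j+1$. At least $H'K/4$ of these thresholds therefore have $P(|I_t|\ge x_{j+1})>1/4$, and so

$$P(|I|\ge x_{j+1})\ge\frac{H'K}{16T}.$$

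If $H'=H$, this is at least $H/(256\alpha T)$. Otherwise $H'K\ge T/2$, and it is at least $1/32$.

*Item 4.* Let $m=\lfloor\beta\rfloor+1$, and suppose all $\xi_t\le x\le\bar x$. The linear part of (4) has zero differences of order $m\ge2$. Hence

$$|\Delta_v^mQ_0|\le x\min\{2^m,\ (v/b)^m\sup|\phi^{(m)}|\}\le C_\beta\,x\,(v/b)^\beta$$

for a constant $C_\beta$. Choose $x=2c_\beta\min\{Mb^\beta,b\}$, with $c_\beta$ small enough that $x\le\bar x$ and $Q_0$ is $(\beta,M)$-smooth.

Draw the $\xi_t$ independently and uniformly from $[0,x]$, and use the uniform design on $u_1,\dots,u_T$. Since $I_t$ is independent of $\xi_t$, an interval shorter than $x/2$ misses with conditional probability at least $1/2$. Averaging over $\xi$ gives $P(|I|<x/2)\le2\alpha$. The same inequality must then hold for some $\xi$. ∎

### A.7 Proof of Theorem 3

*Item 1.* Let $\delta=T^{-1/3}\le1/2$. Run steps 1 and 3 with

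$$\zeta(g)=\max\{1-g,0\},\qquad c=\lambda=\delta,\qquad\gamma=\delta^2,\qquad a=\frac{2\alpha\delta(1-\delta)}{1+2\delta}.$$

In place of step 2, report the band of method $j$ with probability $s_j$, and report $\mathbb R$ with the remaining probability.

The probability of failure is $\mathbb E\sum_js_j\chi_j$. Since $Z=1/2$ and $1/(\gamma T)=\delta$, inequality (6) bounds it by

$$\frac{a(1/2+\delta)(1+\delta)}{\delta(1-\delta^2)}=\alpha .$$

If $G(d_j)\ge1$, the reported band is never wider than $d_j$. If $G(d_j)<1$, all methods of width at most $d_j$ stake their whole wealth. The reported band is then wider than $d_j$ with conditional probability at most $1-G(d_j)$. In both cases the conditional probability is at most $z_j$, so $P(D>d_j(U))\le\mathbb Ez_j$.

In (7), $\ln(1+a)=2\alpha\delta\{1+O(\delta)\}$, and the right side equals $\varepsilon_j\delta+O(\delta^2)$. Therefore $\mathbb Ez_j\le\varepsilon_j/(2\alpha)+O(\delta)$.

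*Item 2.* Put $q=1/\kappa\le1/2$. Draw the $\xi_t$ independently, equal to $0$ with probability $1-q$ and to each of $x_1,\dots,x_N$ with probability $q/N$. All probabilities below also average over $\xi$.

Condition on $t$ and $I_t$, which are independent of the value drawn for $\xi_t$. If $b/2\notin I_t$, the interval misses with probability at least $1-q\ge q$. If $b/2\in I_t$, it omits $b/2+x_l$ for every $l$ with $|I_t|<x_l$. In both cases it misses with probability at least $(q/N)\,\#\{l\ge1:|I_t|<x_l\}$. Validity therefore gives

$$\alpha\ge\frac qN\sum_{l=1}^N\big\{1-P(|I|\ge x_l)\big\}.$$

Method $l-1$ has average failure rate $q(N-l+1)/N$, and $x_l>2x_{l-1}$. The hypothesis of item 2 then implies

$$P(|I|\ge x_l)\le\frac{N-l+1}{N}+\eta.$$

Substituting and summing over $l$,

$$\alpha\ge\frac1\kappa\left(\frac{N-1}{2N}-\eta\right),$$

which rearranges to the stated bound. ∎
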